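\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=red, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Tail}{\mathrm{Tail}_g}
\newcommand{\capa}{\mathrm{cap}_{s,G}}
\newcommand{\W}{\mathbf{W}^{\mu}_{s,G}}

\title[A short proof of Wolff potential estimates and the Wiener criterion]{A short proof of the Wolff potential estimates and the Wiener criterion for nonlocal equations with Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

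\begin{document}

\begin{abstract}
We give a short proof of the two-sided Wolff potential estimates and the Wiener criterion of Kim, Lee and Lee for nonlocal equations with Orlicz growth. All the local estimates that are needed come from three test functions, in which the cut-off enters as a summand instead of a factor. This replaces the Sobolev inequality and Moser's iteration.
\end{abstract}

\maketitle

\section{Introduction}

Wiener~\cite{Wie24} described the regular boundary points of the Laplace equation by the divergence of a series of capacities. For equations of $p$-Laplace type, the sufficiency of the corresponding condition goes back to Maz'ya~\cite{Maz70} and Gariepy--Ziemer~\cite{GZ77}. Its necessity for all $p>1$ is due to Kilpel\"ainen--Mal\'y~\cite{KM92,KM94}, who bounded superharmonic functions from both sides by Wolff potentials.

For equations of fractional $p$-Laplace type, potential estimates were obtained by Kuusi--Mingione--Sire~\cite{KMS15} and the Wiener criterion by Kim--Lee--Lee~\cite{KLL23}. The latter authors extended both results to Orlicz growth in \cite{KLL25}. In the case of power growth, Nguyen--Ok--Song~\cite{NOS24} have since extended \cite{KMS15} to $p$ close to $1$, Kim--Lee--Weidner~\cite{KLW26} have quantified the sufficiency part of the criterion, and Bj\"orn--Bj\"orn--Kim~\cite{BBK26} have found equivalent forms of it. The proofs of the potential estimates and of the criterion in these works rest on the fractional Sobolev inequality and on the nonlocal De Giorgi--Nash--Moser theory. The purpose of this paper is to prove the three main theorems of \cite{KLL25} by a direct and more elementary argument.

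Let $s\in(0,1)$. Let $g:\R\to\R$ be odd, continuous and strictly increasing, and put $G(t)=\int_0^t g(\tau)\dd\tau$. As in \cite{KLL25}, we suppose that, for some $1<p\le q$,
\begin{equation}\label{eq-pq}
pG(t)\le tg(t)\le qG(t)\quad\text{for }t\ge0,
\end{equation}
and that $g(t)/t^{q-1}$ is non-increasing on $(0,\infty)$. With $D^su=(u(x)-u(y))/|x-y|^s$ and a measurable kernel $\Lambda^{-1}\le k\le\Lambda$, the operator is
\begin{equation*}
\mathcal{L}u(x)=2\,\mathrm{p.v.}\int_{\R^n}g(D^su)\frac{k(x,y)}{|x-y|^{n+s}}\dd y.
\end{equation*}
Its weak formulation and the function spaces are recalled in Section~\ref{sec-prelim}.

\begin{definition}
The \emph{Wolff potential} of a nonnegative measure $\mu$ and the \emph{tail} of a function $u$ are
\begin{align*}
\W(x_0,R)&=\int_0^R\rho^sg^{-1}\left(\frac{\mu(B_\rho(x_0))}{\rho^{n-s}}\right)\frac{\mathrm{d}\rho}{\rho},\\
\Tail(u;x_0,R)&=R^sg^{-1}\left(R^s\int_{\R^n\setminus B_R(x_0)}g\left(\frac{|u(x)|}{|x-x_0|^s}\right)\frac{\mathrm{d}x}{|x-x_0|^{n+s}}\right).
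\end{align*}
\end{definition}

\begin{theorem}[Pointwise upper bound]\label{thm-upper}
If $u$ is superharmonic and nonnegative in $B_R(x_0)$, then $\mu=\mathcal{L}u$ is a nonnegative Radon measure in $B_R(x_0)$ and, with $C=C(n,p,q,s,\Lambda)$,
\begin{equation*}
u(x_0)\le C\left(\inf_{B_{R/2}(x_0)}u+\W(x_0,R)+\Tail(u_-;x_0,R)\right).
\end{equation*}
\end{theorem}

Since $\Tail(u_-;x_0,R)\le C\,\Tail(u;x_0,R/2)$, this contains \cite[Theorem~1.2]{KLL25}, where the latter tail appears.

\begin{theorem}[Pointwise lower bound]\label{thm-lower}
Under the same assumptions, and with $C=C(n,p,q,s,\Lambda)$,
\begin{equation*}
\W(x_0,R/2)\le C\left(u(x_0)+\Tail(u_-;x_0,R)\right).
\end{equation*}
\end{theorem}

Let $\Omega\subset\R^n$ be a bounded open set. For $\vartheta\in V^{s,G}(\Omega)$, denote by $H_\Omega\vartheta$ the solution $u$ of $\mathcal{L}u=0$ in $\Omega$ that is continuous in $\Omega$ and satisfies $u-\vartheta\in V_0^{s,G}(\Omega)$. A point $x_0\in\partial\Omega$ is \emph{regular} if $H_\Omega\vartheta(x)\to\vartheta(x_0)$ as $\Omega\ni x\to x_0$, for every $\vartheta\in V^{s,G}(\Omega)\cap C(\R^n)$. The capacity in the next statement is defined in Section~\ref{sec-cap}.

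\begin{theorem}[Wiener criterion]\label{thm-Wiener}
A point $x_0\in\partial\Omega$ is regular if and only if
\begin{equation}\label{eq-Wiener}
\int_0^1\rho^sg^{-1}\left(\frac{\capa(\overline{B_\rho(x_0)}\setminus\Omega,B_{2\rho}(x_0))}{\rho^{n-s}}\right)\frac{\mathrm{d}\rho}{\rho}=\infty.
\end{equation}
\end{theorem}

Let us describe the method. We test the equation with $(\eta+F(u))_+$, where $\eta$ is a Lipschitz cut-off and $F$ is monotone. A pair $(x,y)$ can then contribute with the unfavorable sign only if $|F(u(x))-F(u(y))|\le|x-y|$. In the proof of the upper bound, both points of such a pair lie in a small superlevel set of $u$, and they interact through the kernel $|x-y|^{1-s-n}$, which is locally integrable because $s<1$. H\"older's inequality therefore shows that the error is superlinear. This is the gain that is usually taken from the Sobolev inequality. It leads to a one-step decay estimate (Lemma~\ref{lem-step}), whose iteration gives both the upper bound and the local boundedness of subsolutions. Two further choices of $F$ give the remaining local estimates.

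\begin{remark}
We compare the argument with earlier ones.
\begin{enumerate}[(i)]
\item The proof in \cite{KLL25} imports from Kim--Lee~\cite{KL23} Caccioppoli estimates, local boundedness and weak Harnack inequalities up to the boundary, and higher integrability of superharmonic functions. None of these is quoted here. We also do without the reverse H\"older inequality and the algebraic inequalities of \cite{KLL25}, the Choquet properties of the capacity, quasicontinuity, and the distinction between points of zero and of positive capacity.
\item Besides elementary properties of Orlicz spaces, we take two things for granted, as does \cite{KLL25}. One is that $H_\Omega\vartheta$ is well defined, which the statement of Theorem~\ref{thm-Wiener} presupposes. The other is Theorem~\ref{thm-KL}, proved in \cite{KL23} through the regularity theory of the obstacle problem. It serves only to translate the definition of a superharmonic function into the weak formulation, and it is not used for Theorem~\ref{thm-Wiener}.
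\item Several ideas are borrowed. The choice of levels along shrinking balls, bounded test functions built from a negative power, and the route from the upper bound to necessity are from \cite{KM94}. The telescoping of infima in the lower bound is from \cite{KM92}, and the scheme for sufficiency is from \cite{GZ77}; see \cite{KMS15,KLL23,KLL25} for their nonlocal versions. Truncation along a Lipschitz barrier and the use of the interaction between a level set and its complement appear in Caffarelli--Chan--Vasseur~\cite{CCV11}; for the latter see also Cozzi~\cite{Coz17} and the tail estimate of Di Castro--Kuusi--Palatucci~\cite{DKP14}. What I have not found elsewhere is the superlinear bound of Lemma~\ref{lem-slow}, its use in Lemmas~\ref{lem-step} and~\ref{lem-flux}, and the choice of exterior data in Section~\ref{sec-nec}.
\item The constants depend on the same parameters as in \cite{KLL25}. The method is purely nonlocal, and they do not stay bounded as $s\to1$.
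\end{enumerate}
\end{remark}

Section~\ref{sec-prelim} fixes the notation and introduces the test functions. Theorems~\ref{thm-upper} and~\ref{thm-lower} are proved in Sections~\ref{sec-upper} and~\ref{sec-lower}. Section~\ref{sec-cap} contains an estimate for the $\mathcal{L}$-potential, and Section~\ref{sec-Wiener} the proof of Theorem~\ref{thm-Wiener}.

\section{Preliminaries}\label{sec-prelim}

The letters $c$ and $C$ stand for positive constants that depend only on $n$, $p$, $q$, $s$ and $\Lambda$. We write $B_r=B_r(x_0)$. Inequalities between measurable functions are meant almost everywhere.

\subsection{Growth function}

By \eqref{eq-pq}, $G(t)/t^p$ is non-decreasing and $G(t)/t^q$ is non-increasing. Hence
\begin{equation}\label{eq-g}
\tfrac pq\lambda^{p-1}g(t)\le g(\lambda t)\le\tfrac qp\lambda^{q-1}g(t)\quad\text{for }\lambda\ge1,\ t\ge0.
\end{equation}
In particular, each $f\in\{g,g^{-1},G\}$ satisfies $f(a+b)\le C(f(a)+f(b))$ for $a,b\ge0$. Also $G(\theta t)\le\theta G(t)$ for $0\le\theta\le1$, by convexity. We use these facts without comment.

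\subsection{Function spaces}

For $E\subset\R^n\times\R^n$ let
\begin{equation*}
\varrho(u;E)=\iint_EG(|D^su|)\frac{\mathrm{d}x\dd y}{|x-y|^n},\qquad\varrho(u)=\varrho(u;\R^n\times\R^n).
\end{equation*}
For an open set $U$, the spaces $W^{s,G}(U)$ and $V^{s,G}(U)$ consist of the functions $u$ with $\int_UG(|u|)\dd x<\infty$ for which $\varrho(u;U\times U)$, respectively $\varrho(u;U\times\R^n)$, is finite. They carry the Luxemburg norms. The closure of $C_c^\infty(U)$ in $V^{s,G}(U)$, or equivalently in $W^{s,G}(\R^n)$, is $V_0^{s,G}(U)$.

A \emph{test function in $U$} is a function in $W^{s,G}_{\rm loc}(U)$ that vanishes outside a compact subset of $U$. Its mollifications converge to it in $W^{s,G}(\R^n)$, so it lies in $V_0^{s,G}(U)$. We need two standard facts.
\begin{enumerate}
\item[(V1)] If $w\in V_0^{s,G}(\Omega)$ and $\zeta\in C_c^\infty(U)$, then $\zeta w\in V_0^{s,G}(\Omega\cap U)$.
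\item[(V2)] If $v\in V^{s,G}(\Omega)$ and $0\le v\le|w|+|w'|$ with $w,w'\in V_0^{s,G}(\Omega)$, then $v\in V_0^{s,G}(\Omega)$.
\end{enumerate}
The first holds because multiplication by $\zeta$ is bounded on $W^{s,G}(\R^n)$. For the second, approximate $w,w'$ by $w_j,w_j'\in C_c^\infty(\Omega)$. The test functions $v\land(|w_j|+|w_j'|)$ are bounded in the reflexive space $V_0^{s,G}(\Omega)$ and converge to $v$ in $L^G$.

It is convenient to merge the local average and the tail into one quantity. With $d(x)=r\lor|x-z|$, set
\begin{equation*}
N(f;z,r)=r^s\int_{\R^n}g\left(\frac{f_+(x)}{d(x)^s}\right)\frac{\mathrm{d}x}{d(x)^{n+s}},\qquad A(f;z,r)=r^sg^{-1}(N(f;z,r)).
\end{equation*}
Only the positive part of $f$ is measured. We omit $z$ when $z=x_0$. The \emph{tail space} $L^g_s(\R^n)$ consists of the functions $f$ with $N(|f|;1)<\infty$. It contains $V^{s,G}(\Omega)$ when $\Omega\neq\emptyset$. The following properties are immediate from the definition.
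\begin{enumerate}
\item[(A1)] $A$ is non-decreasing in $f$, and $A(f+f';r)\le C(A(f;r)+A(f';r))$. Moreover, $A(l;r)\le Cl$ for constants $l\ge0$.
\item[(A2)] If $|z-z'|\le Lr$ and $L^{-1}\le r'/r\le L$, then $N(f;z',r')\le C_LN(f;z,r)$, and likewise for $A$.
\item[(A3)] If $f\le0$ in $B_r$ and $0<\sigma\le1$, then $A(f;\sigma r)\le\sigma^sA(f;r)=\sigma^s\,\Tail(f_+;x_0,r)$.
\end{enumerate}

\subsection{Supersolutions and superharmonic functions}

The form associated with $\mathcal{L}$ is
\begin{equation*}
\E(u,\varphi)=\iint g(D^su)D^s\varphi\,\frac{k(x,y)}{|x-y|^n}\dd x\dd y=\int(\varphi(x)-\varphi(y))\dd\pi_u,
\end{equation*}
where $\pi_u$ is the nonnegative measure on $\R^n\times\R^n$ given by
\begin{equation*}
\mathrm{d}\pi_u=\mathbf{1}_{\{u(x)>u(y)\}}\,g(D^su)\frac{k(x,y)+k(y,x)}{|x-y|^{n+s}}\dd x\dd y.
\end{equation*}
When we speak of the contribution of a pair $(x,y)$ to $\E(u,\varphi)$, we refer to the integral against $\pi_u$. Thus we always have $u(x)>u(y)$.

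If $u\in W^{s,G}_{\rm loc}(U)\cap L^g_s(\R^n)$ and $\varphi$ is a test function in $U$, then $\E(u,\varphi)$ converges absolutely by H\"older's inequality. Such a function $u$ is a \emph{supersolution} in $U$ if $\E(u,\varphi)\ge0$ for all nonnegative $\varphi\in C_c^\infty(U)$. By mollification, the inequality then holds for all nonnegative test functions. We call $u$ a \emph{subsolution} if $-u$ is a supersolution, and a \emph{solution} if it is both.

A measurable function $u:\R^n\to[-\infty,\infty]$ with $u<\infty$ a.e.\ and $u_-\in L^g_s(\R^n)$ is \emph{superharmonic} in $U$ if it is lower semicontinuous and $>-\infty$ in $U$ and has the following comparison property. Whenever $D\Subset U$ is open and $v\in C(\overline D)$ is a solution in $D$ with $v_+\in L^\infty(\R^n)$, and $v\le u$ on $\partial D$ and a.e.\ outside $D$, then $v\le u$ in $D$. We use this definition only through the next result, in which
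\begin{equation*}
u_*(x)=\lim_{r\to0}\essinf_{B_r(x)}u.
\end{equation*}

\begin{theorem}[{\cite[Theorems~6.1 and~6.5]{KL23}}]\label{thm-KL}
If $u$ is superharmonic in $U$, then $u\land\lambda$ is a supersolution in $U$ for every $\lambda\in\R$, and $u(x)=u_*(x)$ for every $x\in U$.
\end{theorem}

Accordingly, we work with the class $\mathcal{S}(U)$ of a.e.\ finite functions $u$ such that $u\land\lambda$ is a supersolution in $U$ for all large $\lambda\in\R$. It is invariant under the addition of constants. It contains the superharmonic functions and, trivially, the supersolutions that are bounded above in $\R^n$. Note that $\pi_{u\land\lambda}$ increases to $\pi_u$ as $\lambda\to\infty$.

\subsection{Additive cut-offs}\label{sec-cutoff}

The substitution $\tilde u(x)=r^{-s}u(x_0+rx)$, $\tilde\varphi(x)=\varphi(x_0+rx)$ changes neither $g$ nor $\Lambda$. It gives $N(u;x_0,r)=N(\tilde u;0,1)$ and $\E(u,\varphi)=r^{n-s}\tilde\E(\tilde u,\tilde\varphi)$, where $\tilde\E$ has the rescaled kernel. Local estimates may therefore be proved for $x_0=0$ and $r=1$. In that situation, which we assume in this subsection, we write $N(f)$ and $A(f)$.

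Fix $\eta(x)=1\land(3-|x|)_+$. If $u\in W^{s,G}_{\rm loc}(B_4)$ and $F\le0$ is a Lipschitz function on $\R$, then
\begin{equation*}
\varphi=(\eta+F(u))_+
\end{equation*}
is a test function in $B_4$ that takes values in $[0,1]$ and vanishes outside $B_3$. If $\varphi(x)>\varphi(y)$, then $\varphi(x)=\eta(x)+F(u(x))$ and $\varphi(y)\ge\eta(y)+F(u(y))$. Therefore
\begin{equation}\label{eq-add}
\varphi(x)>\varphi(y)\quad\Longrightarrow\quad\big[\varphi(x)-\varphi(y)\big]+\big[F(u(y))-F(u(x))\big]\le|x-y|.
\end{equation}
We apply this only when both brackets are nonnegative, so that each is at most $|x-y|$.

Distant pairs are easy to handle. If $x\in B_3$ and $|x-y|\ge1$, then $|x-y|\ge(1\lor|y|)/4$. Since $u(x)-u(y)\le u_+(x)+u_-(y)$, we obtain for measurable $E\subset B_3$
\begin{equation}\label{eq-far}
\begin{split}
\pi_u(\{x\in E,\ |x-y|\ge1\})&\le C\int_Eg(u_+)\dd x+C|E|\,N(-u),\\
\pi_u(\{y\in E,\ |x-y|\ge1\})&\le C\int_Eg(u_-)\dd y+C|E|\,N(u).
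\end{split}
\end{equation}

Nearby pairs are handled by the following lemma. For $h>0$, put
\begin{equation*}
\alpha=\frac{1-s}{2n},\qquad\gamma=\frac{p-1}{q-1}\,\alpha\in(0,1),\qquad\Phi_h(t)=\left(\frac{h}{t\lor h}\right)^\gamma.
\end{equation*}

\begin{lemma}\label{lem-slow}
Let $v$ be measurable with $I=\int_{B_4}g(v_+)\dd x<\infty$, and let
\begin{equation*}
S(v,h)=\big\{(x,y)\in B_4\times B_4:\ v(x)>v(y)\ge h,\ \Phi_h(v(y))-\Phi_h(v(x))\le|x-y|\big\}.
\end{equation*}
Then
\begin{equation*}
\int_{S(v,h)}|x-y|\dd\pi_v\le CI\left(\frac{I}{g(h)}\right)^\alpha.
\end{equation*}
\end{lemma}

\begin{proof}
Let $(x,y)\in S(v,h)$ and $\theta=v(y)/v(x)$. By concavity of $\theta^\gamma$ and the definition of $S(v,h)$,
\begin{equation*}
\gamma(1-\theta)\le1-\theta^\gamma\le(v(y)/h)^\gamma|x-y|.
\end{equation*}
Thus $D^sv\le Cv(x)(v(y)/h)^\gamma$, and the two inequalities in \eqref{eq-g} give
\begin{equation*}
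g(D^sv)\le Cg(v(x))\left(\frac{v(y)}{h}\right)^{\alpha(p-1)}\le Cg(v(x))\left(\frac{g(v(y))}{g(h)}\right)^\alpha.
\end{equation*}
Since $(n-1+s)/(1-\alpha)<n$, H\"older's inequality shows that, for every $x\in B_4$,
\begin{equation*}
\int_{B_4}\left(\frac{g(v_+(y))}{g(h)}\right)^\alpha\frac{\mathrm{d}y}{|x-y|^{n-1+s}}\le C\left(\frac{I}{g(h)}\right)^\alpha.
\end{equation*}
Multiply by $g(v_+(x))$ and integrate over $B_4$.
\end{proof}

\section{Potential upper bound}\label{sec-upper}

\subsection{The decay estimate}

For $u\in W^{s,G}_{\rm loc}(B_{4r})\cap L^g_s(\R^n)$ let
\begin{equation*}
m(u;r)=r^{s-n}\sup\{\E(u,\varphi):\varphi\text{ is a test function in }B_{4r},\ 0\le\varphi\le1\}\in[0,\infty].
\end{equation*}
This quantity vanishes for subsolutions, and it does not change when a constant is added to $u$. The next lemma is the core of the paper.

\begin{lemma}\label{lem-step}
Let $u\in W^{s,G}_{\rm loc}(B_{4r})\cap L^g_s(\R^n)$. There is a level $0\le l\le CA(u;r)$ such that $u\le l$ on at least half of $B_r$ and
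\begin{equation*}
A(u-l;r/2)\le2^{-s}A(u;r)+Cr^sg^{-1}(m(u;r)).
\end{equation*}
\end{lemma}

\begin{proof}
Let $x_0=0$, $r=1$, $N=N(u)$ and $m=m(u;1)$. If $N=0$, take $l=0$. Otherwise, for a small $\delta\in(0,1)$ to be fixed, define $h$ and $l$ by
\begin{equation*}
g(h)=N/\delta,\qquad l=2^{1/\gamma}h\ge2h.
\end{equation*}
Since $\int_{B_4}g(u_+)\dd x\le CN$, the set $E=B_3\cap\{u>h\}$ has measure at most $C\delta$. So $u\le h$ on at least half of $B_1$ if $\delta$ is small. We test with
\begin{equation*}
\varphi=(\eta-\Phi_h(u))_+,
\end{equation*}
which vanishes outside $E$.

A pair contributes negatively to $\E(u,\varphi)$ only if $\varphi(y)>\varphi(x)$, and then $y\in E$. If $|x-y|<1$, then \eqref{eq-add}, with $x$ and $y$ exchanged, shows that $(x,y)\in S(u,h)$ and $\varphi(y)-\varphi(x)\le|x-y|$. By Lemma~\ref{lem-slow} for these pairs and \eqref{eq-far} for the others, the negative contributions have total size at most $C\delta^\alpha N+C\delta N$.

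If $x\in B_1\cap\{u>l\}$ and $y\in B_1\cap\{u\le h\}$, then $\varphi(x)-\varphi(y)\ge1/2$ and $D^su\ge u(x)/4$. These pairs contribute at least $c\int_{B_1\cap\{u>l\}}g(u)\dd x$. Since $\E(u,\varphi)\le m$, we conclude that
\begin{equation*}
\int_{B_1}g((u-l)_+)\dd x\le C\delta^\alpha N+Cm.
\end{equation*}
Outside $B_1$, the weights $d$ for the radii $1/2$ and $1$ coincide. Hence
\begin{equation*}
N(u-l;1/2)\le2^{-s}N+C\int_{B_1}g((u-l)_+)\dd x\le(2^{-s}+C\delta^\alpha)N+Cm,
\end{equation*}
with $C$ independent of $\delta$. Fix $\delta$ so small that also $2^{-s}+C\delta^\alpha<1$. Then $l\le CA(u)$ and $N(u-l;1/2)\le\max\{N,Cm\}$. Applying $2^{-s}g^{-1}$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem-iter}
Let $u$ be as in Lemma~\ref{lem-step} and $r_j=2^{-j}r$. For every $J\ge0$,
\begin{equation}\label{eq-iter}
u\le CA(u;r)+C\sum_{j<J}r_j^sg^{-1}(m(u;r_j))\quad\text{on at least half of }B_{r_J}.
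\end{equation}
In particular, every subsolution $u$ in $B_{5r}(z)$ satisfies
\begin{equation}\label{eq-bdd}
\esssup_{B_r(z)}u\le CA(u;z,r).
\end{equation}
\end{lemma}

\begin{proof}
Let $l_0=0$. Given $l_j$, put $a_j=A(u-l_j;r_j)$ and let $l_{j+1}-l_j$ be the level that Lemma~\ref{lem-step} provides for $u-l_j$ and $r_j$. Then $u\le l_{j+1}$ on at least half of $B_{r_j}$, and
\begin{equation*}
l_{j+1}-l_j\le Ca_j,\qquad a_{j+1}\le2^{-s}a_j+Cr_j^sg^{-1}(m(u;r_j)).
\end{equation*}
Summing the second inequality over $j<J$ bounds $\sum_{j\le J}a_j$, and hence $l_{J+1}$, by the right-hand side of \eqref{eq-iter}. For \eqref{eq-bdd}, apply \eqref{eq-iter} with center at a Lebesgue point of $u$ in $B_r(z)$, let $J\to\infty$, and use (A2).
\end{proof}

\subsection{Local behavior of supersolutions}

A second test function gives a weak Harnack inequality. Its left-hand side sees $u_+$ on all of $\R^n$, which will spare us any chaining of balls.

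\begin{lemma}\label{lem-WHI}
If $u\in\mathcal{S}(B_{4r})$ and $u\ge0$ in $B_{4r}$, then
\begin{equation*}
A(u;r)\le C\Big(\essinf_{B_r}u+A(-u;r)\Big).
\end{equation*}
\end{lemma}

\begin{proof}
By monotone convergence and scaling, we may assume that $u$ is a supersolution, $x_0=0$ and $r=1$. Let $h>2\essinf_{B_1}u+A(-u)$, so that $N(-u)\le g(h)$. It suffices to show that $N(u)\le Cg(h)$. Put $E=B_2\cap\{u<h\}$ and test with
\begin{equation*}
\varphi=\Big(\eta-\frac{u_+}{2h}\Big)_+.
\end{equation*}

A pair contributes positively only if $\varphi(x)>\varphi(y)$, and then $x\in B_3\cap\{u<2h\}$. If $|x-y|<1$, then $u(y)\ge0$, and \eqref{eq-add} gives $D^su\le2h$ and $\varphi(x)-\varphi(y)\le|x-y|$. Together with \eqref{eq-far}, this bounds the positive contributions by $Cg(h)$.

If $y\in E$ and $x\in\R^n$ satisfies $u(x)\ge2h$, then $\varphi(y)-\varphi(x)\ge1/2$, $u(x)-u(y)\ge u(x)/2$ and $|x-y|\le3(1\lor|x|)$. These pairs contribute at most $-c|E|(N(u)-Cg(h))$. Since $\E(u,\varphi)\ge0$, we get
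\begin{equation}\label{eq-EN}
|E|\,N(u)\le Cg(h).
\end{equation}

It remains to bound $|E|$ from below. Suppose that $|E|\le\sigma^{n+q}$ for some $\sigma\in(0,1/2)$. For $z\in B_1$, integrating separately over $B_2$ and its complement, we find
\begin{equation*}
N(h-u;z,\sigma)\le\sigma^{-n}g(h/\sigma^s)|E|+C\big(g(h)+N(-u)\big)\le Cg(h),
\end{equation*}
with $C$ independent of $\sigma$. Then \eqref{eq-bdd}, applied to the subsolution $h-u$, gives $h-u\le C\sigma^sh$ in $B_1$. If we fix $\sigma$ with $C\sigma^s\le1/2$, this contradicts $h>2\essinf_{B_1}u$. Hence $|E|>\sigma^{n+q}$ for this $\sigma$, and \eqref{eq-EN} gives the claim.
\end{proof}

The third test function controls the integrand of $\E(u,\zeta)$ in absolute value.

\begin{lemma}\label{lem-flux}
If $u\in\mathcal{S}(B_{4r})$, $u\ge0$ in $B_{4r}$, and $\zeta\in C_c^\infty(B_r)$, then
\begin{equation*}
\int|\zeta(x)-\zeta(y)|\dd\pi_u\le Cr^{n-s+1}\|\nabla\zeta\|_\infty\,N(|u|;r).
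\end{equation*}
\end{lemma}

\begin{proof}
Again we may assume that $u$ is a supersolution, $x_0=0$ and $r=1$, and also that $h=A(|u|)>0$. Let $v=u+h$ and $S=S(v,h)$. Let $Z$ be the set of pairs with $|x-y|\ge1$ and at least one point in $B_3$. Since $\pi_v=\pi_u$, Lemma~\ref{lem-slow} and \eqref{eq-far} give
\begin{equation}\label{eq-SZ}
\int_S|x-y|\dd\pi_u+\pi_u(Z)\le Cg(h).
\end{equation}
We test with
\begin{equation*}
\varphi=(\eta-1+\Phi_h(v))_+.
\end{equation*}
Recall that $v\ge h$ in $B_4$. By \eqref{eq-add}, a pair outside $Z$ that contributes positively lies in $S$ and satisfies $\varphi(x)-\varphi(y)\le|x-y|$. So the positive contributions are bounded by \eqref{eq-SZ}. In $B_2$ we have $\varphi=\Phi_h(v)$, so the pairs in $(B_2\times B_2)\setminus S$ satisfy $\varphi(y)-\varphi(x)>|x-y|$. From $\E(u,\varphi)\ge0$ we deduce
\begin{equation*}
\int_{(B_2\times B_2)\setminus S}|x-y|\dd\pi_u\le Cg(h).
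\end{equation*}
Every pair with $\zeta(x)\ne\zeta(y)$ lies in $B_2\times B_2$ or in $Z$, and $|\zeta(x)-\zeta(y)|\le\|\nabla\zeta\|_\infty(|x-y|\land2)$. The lemma follows from the last display and \eqref{eq-SZ}.
\end{proof}

\subsection{The Riesz measure and the upper bound}

In view of Theorem~\ref{thm-KL}, the next result contains Theorem~\ref{thm-upper}.

\begin{theorem}\label{thm-upper-S}
Let $u\in\mathcal{S}(B_R)$ with $u\ge0$ in $B_R$, and put $T=\Tail(u_-;x_0,R)$. There is a unique nonnegative Radon measure $\mu$ in $B_R$ such that $\E(u,\zeta)=\int\zeta\dd\mu$ for all $\zeta\in C_c^\infty(B_R)$, and
\begin{equation*}
u_*(x_0)\le C\Big(\essinf_{B_{R/2}}u+\W(x_0,R)+T\Big).
\end{equation*}
\end{theorem}

\begin{proof}
Let $r=R/8$. Finitely many balls $B_r(z)$ with $z\in B_{R/2}$ cover $B_{R/2}$. On one of them, the essential infimum of $u$ is at most $\essinf_{B_{R/2}}u$. Lemma~\ref{lem-WHI} for this ball and (A1)--(A3) give
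\begin{equation}\label{eq-top}
A(|u|;R)\le C\Big(\essinf_{B_{R/2}}u+T\Big)<\infty.
\end{equation}
By Lemma~\ref{lem-flux} and a partition of unity, $\E(u,\zeta)$ converges absolutely for every $\zeta\in C_c^\infty(B_R)$. By dominated convergence, it is the limit of $\E(u\land\lambda,\zeta)$ as $\lambda\to\infty$. Thus $\E(u,\cdot)$ is a nonnegative linear functional on $C_c^\infty(B_R)$, and the Riesz representation theorem gives $\mu$.

Let $r_j=2^{-j}r$, and choose $\zeta_j\in C_c^\infty(B_{5r_j})$ with $0\le\zeta_j\le1$ and $\zeta_j=1$ on $B_{4r_j}$. Since $u\land\lambda$ is a supersolution,
\begin{equation*}
r_j^{n-s}m(u\land\lambda;r_j)\le\E(u\land\lambda,\zeta_j)\to\int\zeta_j\dd\mu\le\mu(B_{5r_j})\quad\text{as }\lambda\to\infty.
\end{equation*}
We apply \eqref{eq-iter} to $u\land\lambda$ and let $\lambda\to\infty$ with $J$ fixed. This yields
\begin{equation*}
\essinf_{B_{r_J}}u\le CA(u;r)+C\sum_{j<J}r_j^sg^{-1}\left(\frac{\mu(B_{5r_j})}{r_j^{n-s}}\right).
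\end{equation*}
The $j$-th term is at most $C$ times the part of $\W(x_0,R)$ over $(5r_j,8r_j)$, and these intervals are disjoint. Now let $J\to\infty$ and use (A2) and \eqref{eq-top}.
\end{proof}

\section{Potential lower bound}\label{sec-lower}

The lower bound and the sufficiency of \eqref{eq-Wiener} both follow from one fact: the excess of $u$ over its infimum is summable over the scales.

\begin{lemma}\label{lem-excess}
Let $u$ and $T$ be as in Theorem~\ref{thm-upper-S}. Put $b(r)=\essinf_{B_r}u$ and $e(r)=A(|u-b(4r)|;r)$. Then
\begin{equation*}
\int_0^{R/4}e(r)\frac{\mathrm{d}r}{r}\le C(u_*(x_0)+T).
\end{equation*}
\end{lemma}

\begin{proof}
On $(0,R]$ the function $b$ is finite and non-increasing, with $0\le b\le u_*(x_0)$. For $r\le R/4$ and $\sigma\le1/4$, let
\begin{equation*}
\tau(r)=A(b(4r)-u;r),\qquad\Delta(r)=b(4\sigma r)-b(4r)\ge b(r)-b(4r).
\end{equation*}
Lemma~\ref{lem-WHI} for $u-b(4r)$, together with (A1) and (A3), gives
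\begin{equation*}
e(r)\le C\Delta(r)+C\tau(r),\qquad\tau(\sigma r)\le C\Delta(r)+C\sigma^s\tau(r),\qquad\tau(r)\le C(u_*(x_0)+T),
\end{equation*}
with $C$ independent of $\sigma$. Fix $\sigma$ with $C\sigma^s\le1/2$. The series $\sum_{j\ge0}\Delta(\sigma^jr)$ telescopes and is at most $u_*(x_0)$. Hence $\sum_{j\ge0}\tau(\sigma^jr)$, and then $\sum_{j\ge0}e(\sigma^jr)$, is at most $C(u_*(x_0)+T)$. Integrate the last bound over $(\sigma R/4,R/4)$ against $\mathrm{d}r/r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
By Theorem~\ref{thm-KL}, $u\in\mathcal{S}(B_R)$ and $u_*(x_0)=u(x_0)$. For $r\le R/4$, apply Lemma~\ref{lem-flux} to $u-b(4r)$ and a cut-off that equals $1$ on $B_{r/2}$. This gives $\mu(B_{r/2})\le Cr^{n-s}g(e(r)/r^s)$. By Lemma~\ref{lem-excess},
\begin{equation*}
\W(x_0,R/8)\le C\int_0^{R/4}e(r)\frac{\mathrm{d}r}{r}\le C(u(x_0)+T).
\end{equation*}
Next, cover $B_{R/2}$ by at most $C$ balls $B_{R/16}(z)$ with $z\in B_{R/2}$. Lemma~\ref{lem-flux} with center $z$ and radius $R/8$, and (A2), give $\mu(B_{R/2})\le CR^{n-s}N(|u|;R)$. So the part of the Wolff potential over $(R/8,R/2)$ is at most $CA(|u|;R)$, which is at most $C(u(x_0)+T)$ by \eqref{eq-top}.
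\end{proof}

\section{\texorpdfstring{$(s,G)$-capacity and $\mathcal{L}$-potential}{(s,G)-capacity and L-potential}}\label{sec-cap}

From now on, $\Omega$ is a bounded open set and $x_0\in\partial\Omega$.

\subsection{\texorpdfstring{$(s,G)$}{(s,G)}-capacity}

For a compact subset $K$ of an open set $U$, let
\begin{equation*}
\capa(K,U)=\inf\{\varrho(\chi):\chi\in C_c^\infty(U),\ \chi\ge1\text{ on }K\}.
\end{equation*}
We abbreviate
\begin{equation*}
D_t=\overline{B_t}\setminus\Omega,\qquad\omega(t)=t^sg^{-1}\big(t^{s-n}\capa(D_t,B_{2t})\big),
\end{equation*}
so that \eqref{eq-Wiener} reads $\int_0^1\omega(t)\dd t/t=\infty$.

If $0\le\zeta\le1$ and $|\nabla\zeta|\le4/r$, then $|D^s\zeta|\le4r^{-s}\min\{(|x-y|/r)^{1-s},(r/|x-y|)^s\}$. By convexity of $G$,
\begin{equation}\label{eq-cutoff}
\int_{\R^n}G(a|D^s\zeta|)\frac{\mathrm{d}y}{|x-y|^n}\le CG(a/r^s)\quad\text{for all }a\ge0,\ x\in\R^n.
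\end{equation}
In particular $\capa(D_t,B_{2t})\le Ct^nG(t^{-s})$, so $\omega$ is bounded.

\subsection{The Dirichlet problem}

By density, $u=H_\Omega\vartheta$ satisfies $\E(u,\varphi)=0$ for all $\varphi\in V_0^{s,G}(\Omega)$. We use the comparison principle in the following form. If $w=(u-v)_+$ vanishes outside a bounded set and the two integrals converge absolutely, then
\begin{equation}\label{eq-comp}
\E(u,w)\le\E(v,w)\quad\Longrightarrow\quad u\le v.
\end{equation}
Indeed, $(g(D^su)-g(D^sv))D^sw>0$ wherever $w(x)\ne w(y)$, so $w$ is constant. Taking $v$ constant and using (V2), we get $\inf\vartheta\le H_\Omega\vartheta\le\sup\vartheta$.

The next lemma is a version of the classical pasting lemma. It lets us use interior estimates at the boundary.

\begin{lemma}\label{lem-paste}
Let $u=H_\Omega\vartheta$ and $l\in\R$, and suppose that $\vartheta\le l$ in an open set $U$. Then $v=(u-l)_+$ is a subsolution in $U$, and $\zeta v\in V_0^{s,G}(\Omega\cap U)$ for every nonnegative $\zeta\in C_c^\infty(U)$.
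\end{lemma}

\begin{proof}
We have $v\in V^{s,G}(\Omega)$ and $0\le v\le|u-\vartheta|$ in $U$. In particular $v=0$ in $U\setminus\Omega$, so $v\in W^{s,G}(U)$. The assertion on $\zeta v$ follows from (V1) and (V2).

By (V2), $\varphi_\varepsilon=\zeta\land(v/\varepsilon)$ lies in $V_0^{s,G}(\Omega)$, so $\E(u,\varphi_\varepsilon)=0$. As $\varepsilon\to0$, $\varphi_\varepsilon$ tends to $\varphi_0=\zeta\mathbf{1}_{\{v>0\}}$. Observe that $\pi_v\le\pi_u$, with equality on $\{v(y)>0\}$. If $u(x)>u(y)$, then
\begin{equation*}
\varphi_\varepsilon(x)-\varphi_\varepsilon(y)\ge-|\zeta(x)-\zeta(y)|\mathbf{1}_{\{v(y)>0\}},
\end{equation*}
and the right-hand side is $\pi_u$-integrable because $\E(v,\zeta)$ converges absolutely. Therefore
\begin{equation*}
\E(v,\zeta)\le\int(\varphi_0(x)-\varphi_0(y))\dd\pi_v\le\int(\varphi_0(x)-\varphi_0(y))\dd\pi_u\le0.
\end{equation*}
The first inequality holds because $v(x)>0$ for $\pi_v$-a.e.\ pair. The second holds because $\varphi_0(y)=0$ where the two measures differ. The third is Fatou's lemma.
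\end{proof}

\subsection{\texorpdfstring{$\mathcal{L}$}{L}-potential}

For $\rho>0$, choose $\psi\in C_c^\infty(B_{2\rho})$ with $0\le\psi\le1$ and $\psi=1$ on $B_{3\rho/2}$. The \emph{$\mathcal{L}$-potential} of $D_\rho$ in $B_{2\rho}$ is
\begin{equation*}
P=H_{B_{2\rho}\setminus D_\rho}\psi.
\end{equation*}
It belongs to $V_0^{s,G}(B_{2\rho})$, satisfies $0\le P\le1$, and equals $1$ a.e.\ on $D_\rho$.

\begin{lemma}\label{lem-potential}
The function $P$ is a supersolution in $B_{2\rho}$, and
\begin{equation*}
P_*(x_0)\le C\omega(\rho)^{1-1/p}+C\int_0^\rho\omega(t)\frac{\mathrm{d}t}{t}.
\end{equation*}
\end{lemma}

\begin{proof}
Lemma~\ref{lem-paste}, applied to $-P$ with $l=-1$, shows that $P$ is a supersolution in $B_{3\rho/2}$. It is also a solution in $B_{2\rho}\setminus D_\rho$. By a partition of unity, it is a supersolution in $B_{2\rho}$, and its Riesz measure $\mu$ is carried by $D_\rho$.

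Let $t\le\rho$, and let $\chi\in C_c^\infty(B_{2t})$ satisfy $\chi\ge1$ on $D_t$. The test function $\varphi=(3\chi-P)_+$ is at least $1$ on the neighborhood $\{\chi>2/3\}$ of $D_t$. It therefore majorizes a nonnegative smooth cut-off that equals $1$ on $D_t$, and so $\mu(\overline{B_t})\le\E(P,\varphi)$. If $P(x)>P(y)$ and $\varphi(x)>\varphi(y)$, then, as in \eqref{eq-add}, both differences are at most $3(\chi(x)-\chi(y))$. Thus $\E(P,\varphi)\le C\varrho(\chi)$, and
\begin{equation}\label{eq-mucap}
\mu(\overline{B_t})\le C\capa(D_t,B_{2t})\quad\text{for }0<t\le\rho.
\end{equation}

Let $\lambda=\essinf_{B_{\rho/2}}P\le1$. We bound $\varrho(P)$ from below by the pairs in $B_{\rho/2}\times(B_{3\rho}\setminus B_{2\rho})$ and use $\E(P,P-\psi)=0$ to get
\begin{equation*}
\rho^nG(\lambda/\rho^s)\le C\varrho(P)\le C\E(P,P)=C\E(P,\psi)=C\mu(\overline{B_\rho}).
\end{equation*}
By \eqref{eq-mucap}, this gives $\lambda g(\lambda/\rho^s)\le Cg(\omega(\rho)/\rho^s)$. Hence $\lambda^p\le C\omega(\rho)^{p-1}$: this follows from \eqref{eq-g} if $\lambda>\omega(\rho)$ and is trivial otherwise. Now apply Theorem~\ref{thm-upper-S} to $P$ in $B_\rho$, where $T=0$, and use \eqref{eq-mucap} again.
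\end{proof}

\section{Wiener criterion}\label{sec-Wiener}

\subsection{The sufficient condition}

We show that if a solution misses its boundary value at $x_0$, then $\omega$ is dominated by the excess of Lemma~\ref{lem-excess}.

\begin{proof}[Proof of the sufficiency in Theorem~\ref{thm-Wiener}]
Assume \eqref{eq-Wiener}. Let $\vartheta\in V^{s,G}(\Omega)\cap C(\R^n)$, $u=H_\Omega\vartheta$ and $l>\vartheta(x_0)$. Choose $R$ such that $\vartheta\le l$ in $B_{5R}$. By Lemma~\ref{lem-paste} and \eqref{eq-bdd}, $v=(u-l)_+$ is a subsolution in $B_{5R}$ and $M(r)=\esssup_{B_r}v$ is finite for $r\le R$. It suffices to show that $M(0+)=0$. Indeed, this gives $\limsup_{\Omega\ni x\to x_0}u(x)\le l$ for every such $l$, and the same reasoning applies to $-u$.

Suppose that $M(0+)>0$. The function $M(R)-v$ belongs to $\mathcal{S}(B_R)$ and is nonnegative in $B_R$. Lemma~\ref{lem-excess} gives
\begin{equation}\label{eq-e}
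\int_0^{R/4}e(r)\frac{\mathrm{d}r}{r}<\infty,\qquad\text{where }e(r)=A(|M(4r)-v|;r).
\end{equation}
Fix $r\le R/4$ and write $M=M(4r)$ and $w=M-v$, so that $0\le v,w\le M$ in $B_{4r}$. Take $\zeta\in C_c^\infty(B_r)$ with $0\le\zeta\le1$, $|\nabla\zeta|\le4/r$ and $\zeta=1$ on $\overline{B_{r/2}}$. Put $\zeta_0=\zeta(x)\land\zeta(y)$, and let $z\in\{x,y\}$ be a point at which $\zeta$ takes the larger value. For any function $f$,
\begin{equation}\label{eq-product}
D^s(\zeta f)=\zeta_0D^sf+f(z)D^s\zeta,
\end{equation}
and $z\in B_r$ whenever $D^s\zeta\ne0$. The inequality $\E(v,\zeta v)\le0$, \eqref{eq-product} for $f=v$, and Lemma~\ref{lem-flux} for $w$ give
\begin{equation*}
\iint\zeta_0\,G(|D^sw|)\frac{\mathrm{d}x\dd y}{|x-y|^n}\le CM\int|\zeta(x)-\zeta(y)|\dd\pi_w\le CMr^{n-s}N(|w|;r).
\end{equation*}
Here we used that $\pi_w$ is $\pi_v$ with $x$ and $y$ exchanged. By \eqref{eq-product} for $f=w$ and \eqref{eq-cutoff},
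\begin{equation*}
\varrho(\zeta w)\le CMr^{n-s}N(|w|;r)+C\int_{B_r}G(w/r^s)\dd x\le CMr^{n-s}N(|w|;r)=CMr^{n-s}g(e(r)/r^s).
\end{equation*}

By Lemma~\ref{lem-paste}, $\zeta v/M$ is the limit in $W^{s,G}(\R^n)$ of functions $\varphi_j\in C_c^\infty(\Omega\cap B_r)$. The functions $\zeta-\varphi_j\in C_c^\infty(B_r)$ equal $1$ on $D_{r/2}$ and converge to $\zeta w/M$. Hence $\capa(D_{r/2},B_r)\le\varrho(\zeta w/M)$. Since $0<M(0+)\le M\le M(R)$, we conclude that $\omega(r/2)\le C'e(r)$ with $C'$ independent of $r$. As $\omega$ is bounded, \eqref{eq-e} now contradicts \eqref{eq-Wiener}.
\end{proof}

\subsection{The necessary condition}\label{sec-nec}

We look for a solution in $\Omega$ that has boundary value $1$ at $x_0$ and lies below the $\mathcal{L}$-potential. Since the operator is nonlocal, it is enough to make the exterior data very negative away from $x_0$.

\begin{proof}[Proof of the necessity in Theorem~\ref{thm-Wiener}]
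Assume that $\int_0^1\omega(t)\dd t/t<\infty$. Then $\liminf_{\rho\to0}\omega(\rho)=0$, and by Lemma~\ref{lem-potential} we can fix $\rho$ such that $P_*(x_0)<1/2$. Since $P=1$ a.e.\ on $D_\rho$,
\begin{equation}\label{eq-small}
|\{P<1/2\}\cap\Omega\cap B_t|>0\quad\text{for every }t>0.
\end{equation}
Take $\chi\in C_c^\infty(B_{\rho/4})$ with $0\le\chi\le1$ and $\chi(x_0)=1$. For $M\ge1$ let
\begin{equation*}
\vartheta=1-M(1-\chi),\qquad u=H_\Omega\vartheta.
\end{equation*}
Then $1-M\le u\le1$. By Lemma~\ref{lem-paste} with $l=1-M$, the bounded nonnegative function $1-u$ is a supersolution in $\R^n\setminus\overline{B_{\rho/4}}$. It equals $M$ outside $\Omega\cup B_\rho$.

Let $r=\rho/16$, and choose $L\ge r$ with $|B_L|\ge|\Omega\cup B_\rho|+1$. For every $z\notin B_{\rho/2}$, we have $1-u=M$ on a subset of $B_L(z)$ of measure at least $1$. Lemma~\ref{lem-WHI} thus yields
\begin{equation*}
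\essinf_{B_r(z)}(1-u)\ge cA(1-u;z,r)\ge cr^sg^{-1}\big(r^sL^{-n-s}g(M/L^s)\big).
\end{equation*}
The right-hand side does not depend on $z$, and we fix $M$ so large that it exceeds $1$. Then $u\le0$ outside $B_{\rho/2}$.

Consequently $w=(u-P)_+$ vanishes outside $B_{\rho/2}$. Since $\varrho(u)$ and $\varrho(P)$ are finite, $w$ is a test function in $B_{2\rho}$, and so $\E(P,w)\ge0$. Let $\zeta\in C_c^\infty(B_\rho)$ equal $1$ on $B_{\rho/2}$. As $\vartheta\le1=\psi$ in $B_\rho$,
\begin{equation*}
0\le w\le|u-\vartheta|+|\zeta(\psi-P)|.
\end{equation*}
By (V1), $\zeta(\psi-P)\in V_0^{s,G}(B_\rho\setminus D_\rho)\subset V_0^{s,G}(\Omega)$. So $w\in V_0^{s,G}(\Omega)$ by (V2), and $\E(u,w)=0$. Now \eqref{eq-comp} gives $u\le P$, and \eqref{eq-small} shows that
\begin{equation*}
\liminf_{\Omega\ni x\to x_0}u(x)\le\frac12<1=\vartheta(x_0).
\end{equation*}
Thus $x_0$ is not regular.
\end{proof}

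\end{document}
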